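\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\h}{\mathscr{H}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\lattice}{Lattice}
\DeclareMathOperator{\intcone}{IntCone}

\title{Short Proofs on Hilbert Bases of Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cuts of a graph form a \emph{Hilbert basis} if every vector lying in both
their cone and their lattice is a sum of cuts. Write $\h$ for the class of such
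graphs. Goddyn, Huynh and Deshpande proved that $\h$ contains no graph with a
$(K_6\setminus e)$-minor, that it contains certain $2$-sums but not others, and
that it contains every $K_5^{\perp}$-minor-free graph.

We give short proofs of these results in full generality. The negative results
follow from two observations about finite sets, with no analysis of facets. The
$2$-sum theorem comes down to taking the point of an interval nearest to a given
number. For $K_5^{\perp}$-minor-free graphs we use a direct induction, which
bypasses the $2$-sum theorem and also describes the cut cone.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $X\subseteq\mathbb{R}^n$, the linear combinations of $X$ with
coefficients in $\mathbb{R}_{\geq0}$, in $\mathbb{Z}$ and in
$\mathbb{Z}_{\geq0}$ form the sets $\cone(X)$, $\lattice(X)$ and $\intcone(X)$,
respectively.

\begin{definition}
We call $X$ a \emph{Hilbert basis} when
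\[
\cone(X)\cap\lattice(X)=\intcone(X).
\]
\end{definition}

The notion comes from the work of Giles and Pulleyblank~\cite{tdi} on total dual
integrality. Here $X$ will be the set of cuts of a finite graph $G=(V,E)$. The
\emph{cut} $\delta(S)\in\{0,1\}^E$ of a set $S\subseteq V$ is the characteristic
vector of the edges between $S$ and $V\setminus S$. We write $\cone(G)$,
$\lattice(G)$ and $\intcone(G)$ for the three sets generated by the cuts, and
$G\in\h$ if the cuts form a Hilbert basis. The graph $K_5^{\perp}$ consists of a
complete graph on $\{1,2,3,4\}$, an edge $e=uv$, and the edges $u1$, $u2$, $v3$,
$v4$. Contracting $e$ turns it into $K_5$.

Correcting and extending work of Laurent~\cite{laurent}, Goddyn, Huynh and
Deshpande~\cite{GHD} proved that
\[
G\text{ has no $K_5^{\perp}$-minor}
\quad\Longrightarrow\quad G\in\h\quad\Longrightarrow\quad
G\text{ has no $(K_6\setminus e)$-minor}.
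\]
They derive the first implication from their main positive result, a sufficient
condition for a $2$-sum to lie in $\h$. We reprove that theorem
(Theorem~\ref{twosum}), both implications (Corollary~\ref{free} and
Theorem~\ref{k6}), and their examples showing that edge deletions, subdivisions
and $2$-sums can lead out of $\h$ (Corollary~\ref{notclosed}). No result
of~\cite{GHD} is assumed.

The negative results are proved in~\cite{GHD} by listing facets through a given
vector and finding all cuts that lie on them. We keep the vectors, but read a sum
of cuts as a placement of the vertices in a hypercube. A few lines then show that
no placement exists.

For the $2$-sum theorem we follow the plan of~\cite{GHD}, which is to find a
weight for the missing edge that suits both sides, and we shorten it by naming
the weight outright. For $K_5^{\perp}$-minor-free graphs we take a different
route. We prove a stronger statement which passes through an arbitrary
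$2$-separation. As a result, the $2$-sum theorem, its lattice endpoint hypothesis,
the lemmas verifying that hypothesis and the choice of a smallest side all drop
out of the proof.

\section{Previous Results}

Everything in this section is known. We include proofs, except for the classical
theorems collected in Lemma~\ref{base}, which are also quoted in~\cite{GHD}.

The \emph{distance} between two finite sets $A$ and $B$ is $|A\sd B|$. An
\emph{embedding} of $x\in\mathbb{R}^E$ assigns a finite set $A_v$ to each vertex
$v$ so that $|A_u\sd A_v|=x_{uv}$ for every edge $uv$. An embedding remains one if
we rename the elements, or if we \emph{translate} by a finite set $T$, replacing
each $A_v$ by $A_v\sd T$. The book of Deza and Laurent~\cite{book} treats these
hypercube embeddings at length.

\begin{lemma}\label{embed}
A vector lies in $\intcone(G)$ if and only if it has an embedding.
\end{lemma}

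\begin{proof}
We have $x=\sum_{j=1}^m\delta(S_j)$ exactly when the sets $A_v=\{j:v\in S_j\}$
form an embedding of $x$.
\end{proof}

The next lemma is a form of the clique sum argument
of~\cite[Proposition~2.7]{laurent}.

\begin{lemma}\label{glue}
Let $G=F_1\cup F_2$, where $F_1$ and $F_2$ share at most two vertices, and suppose
that the restrictions of $x\in\mathbb{R}^{E(G)}$ to $F_1$ and $F_2$ have
embeddings. If two vertices are shared, suppose also that they are at the same
distance in both embeddings. Then $x$ has an embedding.
\end{lemma}

\begin{proof}
If there is a shared vertex, translate both embeddings so that it receives
$\emptyset$. A second shared vertex then receives two sets of the same size, which
we make equal by renaming elements. The embeddings now agree where both are
defined.
\end{proof}

Call an integer vector \emph{even} if it is congruent modulo $2$ to a cut. Such a
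vector has even sum over every edge set in which all degrees are even, and in
particular over every circuit.

\begin{lemma}\label{even}
A vector $x\in\cone(G)$ lies in $\lattice(G)$ if and only if it is even.
\end{lemma}

\begin{proof}
Lattice vectors are even because $\delta(S)+\delta(T)\equiv\delta(S\sd T)\pmod 2$.
Conversely, let $x\equiv\delta(S)\pmod 2$. Since $x\in\cone(G)$, the vector
$x-\delta(S)$ vanishes on loops and is constant on parallel classes. It is
therefore an integer combination of the vectors
$\delta(\{u\})+\delta(\{v\})-\delta(\{u,v\})$, which equal $2$ on the edges joining
$u$ and $v$ and $0$ elsewhere.
\end{proof}

Thus \emph{$G\in\h$ if and only if every even vector of $\cone(G)$ has an
embedding}. We use this criterion throughout. It shows in particular that loops and
parallel edges do not affect membership in $\h$.

The last two lemmas are needed only for $K_5^{\perp}$-minor-free graphs. The
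\emph{cycle inequalities} are $x_e-\sum_{g\in C\setminus\{e\}}x_g\leq0$, for a
circuit $C$ and $e\in C$. The \emph{pentagonal inequalities} of $K_5$ are
$\sum_{i<j}b_ib_jx_{ij}\leq0$, where $b$ is a permutation of $(1,1,1,-1,-1)$.

\begin{lemma}\label{base}
Let $G$ be a simple graph.
\begin{itemize}
\item If $G$ has no $K_5$-minor, then $\cone(G)$ is defined by $x\geq0$ and the
cycle inequalities \textup{(Seymour~\cite{seymour})}, and $G\in\h$
\textup{(Fu and Goddyn~\cite{FG})}.
\item If $G=K_5$, then $\cone(G)$ is defined by $x\geq0$ and the cycle and
pentagonal inequalities, and $G\in\h$
\textup{(Deza~\cite{deza1,deza2}; see also~\cite{book,laurent})}.
\end{itemize}
\end{lemma}

\begin{lemma}[see \cite{DL}]\label{three}
A simple $3$-connected graph $G\neq K_5$ with a $K_5$-minor has a
$K_5^{\perp}$-minor.
\end{lemma}

\begin{proof}
In a minimal subgraph with a $K_5$-minor, each branch set and its four outgoing
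edges form a tree with four leaves. If one of these trees has two vertices of
degree $3$, we obtain $K_5^{\perp}$. Otherwise the subgraph is a subdivision of
$K_5$. If some edge $ab$ is subdivided, then $G-\{a,b\}$ has a path from the
interior of that edge to the rest of the subdivision. If none is, then a component
of $G-V(K_5)$ has three neighbours in $K_5$. In both cases $G$ has a minor
consisting of $K_5\setminus ab$ and a new vertex adjacent to $a$, $b$ and a third
vertex $c$. Deleting $ac$ leaves $K_5^{\perp}$.
\end{proof}

\section{Negative Results}

We treat $K_6\setminus e$ and $K_6$ together, since the statement about minors
needs both.

\begin{theorem}[{\cite[Theorem~3.1]{GHD}}]\label{k6}
A graph with a $(K_6\setminus e)$-minor does not belong to $\h$.
\end{theorem}

\begin{proof}
Let $K$ be $K_6\setminus 56$ or $K_6$, on the vertices $1,\dots,6$. Put $k=3$ in
the first case and $k=4$ in the second, so that the neighbours of $6$ are
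$1,\dots,k+1$. Define
\[
x_{ij}=2\quad(1\leq i<j\leq5),\qquad
x_{i6}=k-2\quad(1\leq i\leq k),\qquad x_{k+1,6}=k.
\]
Then $x\equiv k\,\delta(\{6\})\pmod2$ is even. It lies in $\cone(K)$ because, in
the respective cases,
\[
2x=\delta(\{5\})+\sum_{i=1}^3\bigl(\delta(\{i,4\})+\delta(\{i,4,5\})\bigr),
\qquad
2x=\sum_{i=1}^4\bigl(\delta(\{i,5\})+\delta(\{i,6\})\bigr).
\]

Suppose that $x$ has an embedding, translated so that $A_5=\emptyset$. Then
$A_1,\dots,A_4$ are four distinct, pairwise intersecting $2$-element sets, so they
have a common element. After translating by this element and renaming, we have
$A_i=\{i\}$ for $i\leq5$. The distance from $A_6$ to $\{i\}$ is $|A_6|-1$ if
$i\in A_6$ and $|A_6|+1$ otherwise. As $A_6$ is closer to each of
$\{1\},\dots,\{k\}$ than to $\{k+1\}$, it contains $1,\dots,k$. Hence
$k-2=|A_6|-1\geq k-1$, a contradiction.

Now let $G$ have a $(K_6\setminus e)$-minor. Enlarge the six connected branch sets
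until they partition a component of $G$. Their adjacencies form one of the two
graphs $K$. Let $\pi(v)=i$ on the $i$th branch set and $\pi(v)=1$ on the other
components, and put $y_{uv}=x_{\pi(u)\pi(v)}$ for $uv\in E(G)$, where $x_{ii}=0$.
This rule takes $\delta(S)$ to $\delta(\pi^{-1}(S))$, so $y$ is an even vector of
$\cone(G)$. An embedding of $y$ would be constant on each branch set, and would
thus give an embedding of $x$. So $G\notin\h$.
\end{proof}

\begin{remark}
The vector for $K_6\setminus e$ and its seven cuts are taken from~\cite{GHD}, as
are the vectors in the next lemma. The vector for $K_6$ and the rigidity of five
sets at pairwise distance $2$ are classical; see~\cite{book,laurent}.
\end{remark}

Let $H_{10}$ be the union of two copies of $K_5^{\perp}$ which share only $u$, $v$
and $e$. Deleting $e$ from $H_{10}$ gives the $2$-sum $H_{10}^-$ of the two copies,
and subdividing $e$ by a vertex $w$ gives $H_{11}$.

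\begin{lemma}[{\cite[Lemmas~3.2 and~3.4]{GHD}}]\label{ten}
Neither $H_{10}^-$ nor $H_{11}$ belongs to $\h$.
\end{lemma}

\begin{proof}
For $m\in\{1,3\}$, let $x^m$ be the vector on $K_5^{\perp}\setminus e$ equal to $2$
on $12$ and $34$, to $m$ on $u1$ and $u2$, and to $1$ elsewhere. In an embedding of
$x^m$, exactly two sets are at distance $1$ from both $A_3$ and $A_4$, and these
must be $A_1$ and $A_2$. So $A_v$ is one of them, and $|A_u\sd A_v|=m$. It follows
that the vector $x$ on $H_{10}^-$ given by $x^1$ on one copy and $x^3$ on the other
has no embedding.

However, $x$ is congruent to $\delta(S)$, where $S$ consists of $u$ and both copies
of $3$ and $4$. With $Q$ ranging over $\{1,3\},\{1,4\},\{2,3\},\{2,4\}$, the vectors
\[
\sum_Q\delta(Q\cup\{u\})\qquad\text{and}\qquad 4\,\delta(\{u\})+\sum_Q\delta(Q)
\]
on $K_5^{\perp}$ extend $2x^1$ and $2x^3$, and both equal $4$ on $e$. By
Lemma~\ref{glue}, $2x$ has an embedding in which $u$ and $v$ are at distance $4$.
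Thus $x$ is an even vector of $\cone(H_{10}^-)$.

For $H_{11}$, extend $x$ by $x_{uw}=1$ and $x_{wv}=2$. It is still congruent to
$\delta(S)$ and still has no embedding. The sets $A_u=\emptyset$,
$A_v=\{1,2,3,4\}$, $A_w=\{1,5\}$ and Lemma~\ref{glue} show that $2x$ still has one.
\end{proof}

Laurent~\cite{laurent} showed that $K_5^{\perp}\in\h$, and so $H_{10}\in\h$ by
Lemma~\ref{glue}. We use her result only to draw the following conclusion.

\begin{corollary}[{\cite[Corollaries~3.3 and~3.5]{GHD}}]\label{notclosed}
None of the operations of edge deletion, subdivision and $2$-sum preserves
membership in $\h$.
\end{corollary}

\section{Positive Results}

If $G_1$ and $G_2$ share exactly an edge $f=uv$ and its two ends, their
\emph{$2$-sum} is $G_1+_fG_2=(G_1\cup G_2)\setminus f$. For an edge $f$ of a graph
$G$ and a vector $x$ on $G\setminus f$, we write $(x,t)$ for the extension of $x$
with value $t$ on $f$.

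\begin{definition}[\cite{GHD}]
The \emph{feasibility interval} of $x$ is $\{t:(x,t)\in\cone(G)\}$, a closed,
possibly empty subinterval of $[0,\infty)$. The graph $G$ has the \emph{lattice
endpoint property} at $f$ if $(x,t)\in\lattice(G)$ whenever
$x\in\lattice(G\setminus f)$ and $t$ is a non-zero endpoint of this interval.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.8]{GHD}}]\label{twosum}
Let $G=G_1+_fG_2$, where $G_i$ is $2$-connected and $G_i,\,G_i\setminus f\in\h$ for
$i=1,2$. If $G_1$ has the lattice endpoint property at $f$, then $G\in\h$.
\end{theorem}

\begin{proof}
Let $x\in\cone(G)$ with $x\equiv\delta(S)\pmod2$, and put $p=|S\cap\{u,v\}|$. Let
$x_i$ be the restriction of $x$ to $G_i\setminus f$, with feasibility interval
$I_i$. As $f$ lies in a circuit of $G_i$, the vector $(x_i,t)$ is even exactly when
$t\in p+2\mathbb{Z}$. It suffices to find such a $t$ in $I_1\cap I_2$, for then
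$(x_1,t)$ and $(x_2,t)$ have embeddings and Lemma~\ref{glue} applies.

Write $x$ as a non-negative combination of vectors $\delta(T)$. Evaluating this
combination on $f$ gives a point $s\in I_1\cap I_2$. Since $G_i\setminus f\in\h$,
the vector $x_i$ has an embedding, and the distance $t_i$ between $u$ and $v$ in it
lies in $I_i\cap(p+2\mathbb{Z})$.

Let $t$ be the point of $I_1$ nearest to $t_2$. It lies between $s$ and $t_2$, and
hence in $I_2$. If $t=t_2$, or if $t$ is a non-zero endpoint of $I_1$, then
$t\in p+2\mathbb{Z}$. Otherwise $t=0<t_2$, so $I_1=\{0\}$ and
$t=t_1\in p+2\mathbb{Z}$.
\end{proof}

We turn to $K_5^{\perp}$-minor-free graphs, and make no further use of
Theorem~\ref{twosum}. The idea is to replace membership in the cone by a family of
inequalities which is closed under $2$-sums.

\begin{definition}
An \emph{Eulerian constraint} of $G$ is a vector $a\in\{0,1,-1\}^{E}$ whose support
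has even degree at every vertex, such that $a\cdot\delta(S)\leq0$ for all
$S\subseteq V$. A vector $x$ \emph{satisfies} it if $a\cdot x\leq0$.
\end{definition}

Cycle and pentagonal inequalities are Eulerian constraints, and a constraint of a
subgraph, extended by zeros, is a constraint of the whole graph. If $a$ is an
Eulerian constraint and $x$ is even, then $a\cdot x$ is an even integer.

\begin{theorem}\label{euler}
Let $G$ be a simple graph with no $K_5^{\perp}$-minor. Every even vector $x\geq0$
which satisfies the Eulerian constraints of $G$ has an embedding.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. By Lemma~\ref{base} we may assume that $G\neq K_5$
and that $G$ has a $K_5$-minor. By Lemma~\ref{three}, $G$ is then the union of two
proper induced subgraphs $F_1$ and $F_2$ sharing at most two vertices. Choose them
to share as few as possible. By induction, the restriction $x_i$ of $x$ to $F_i$
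has an embedding. Lemma~\ref{glue} finishes the proof unless $F_1$ and $F_2$ share
two non-adjacent vertices $u$ and $v$.

In that case $G$ is $2$-connected, so each $F_i$ has a path from $u$ to $v$. Let
$G_i$ be $F_i$ with a new edge $f=uv$. Then $G_i$ is a minor of $G$, and $f$ lies
in a circuit of $G_i$. For a vector $a$ on $G_i$, write $a\cdot x$ for
$\sum_{g\neq f}a_gx_g$, and put
\[
t=\min\{-a\cdot x:\ a\text{ is an Eulerian constraint of $G_1$ or $G_2$, and }a_f=1\}.
\]
The cycle inequalities show that this set is not empty. By symmetry, assume that
the minimum is attained by a constraint $a$ of $G_1$. By induction and
Lemma~\ref{glue}, it suffices to show that each $(x_i,t)$ is even, is non-negative,
and satisfies the Eulerian constraints of $G_i$.

Let $x\equiv\delta(S)\pmod2$ and $p=|S\cap\{u,v\}|$, so that both vectors $(x_i,p)$
are even. Then $p-t=a\cdot(x_1,p)$ is an even integer, and so both vectors
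$(x_i,t)$ are even. Next, let $t_1$ be the distance between $u$ and $v$ in the
embedding of $x_1$. Since $(x_1,t_1)\in\cone(G_1)$ satisfies $a$, we have
$t\geq t_1\geq0$.

Finally, let $b$ be an Eulerian constraint of $G_i$. If $b_f=0$, then $(x_i,t)$
satisfies $b$ by the hypothesis on $x$, and if $b_f=1$, by the choice of $t$. Let
$b_f=-1$. If $i=1$, then $b\cdot(x_1,t)\leq b\cdot(x_1,t_1)\leq0$. If $i=2$, then
$a+b$ vanishes on $f$, is non-positive on every cut, and has as its support the
symmetric difference of the supports of $a$ and $b$. So $a+b$ is an Eulerian
constraint of $G$, and
\[
b\cdot(x_2,t)=b\cdot x-t=(a+b)\cdot x\leq0.\qedhere
\]
\end{proof}

Vectors of $\cone(G)$ are non-negative and satisfy every Eulerian constraint. As
loops and parallel edges are irrelevant, we obtain the remaining implication.

\begin{corollary}[{\cite[Theorem~4.12]{GHD}}]\label{free}
Every graph with no $K_5^{\perp}$-minor belongs to $\h$.
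\end{corollary}

Every rational vector has a positive multiple which is even, so
Theorem~\ref{euler} also determines the cone. A description of it was requested
in~\cite[Problem~5.1]{GHD}.

\begin{corollary}\label{cone}
If $G$ is simple and has no $K_5^{\perp}$-minor, then $\cone(G)$ is defined by
$x\geq0$ and the Eulerian constraints of $G$.
\end{corollary}

\begin{remark}
The proof works unchanged with an explicit subfamily of the Eulerian constraints.
Start with the cycle and pentagonal inequalities, and repeatedly add two
inequalities whose supports share just one edge and its ends, with opposite signs
on that edge. Keep those whose final support lies in $G$.

Chimani, Juhnke-Kubitzke, Nover and R\"omer~\cite{CJNR} used such sums to describe
the cut polytopes of the smaller class of $K_{3,3}$-minor-free graphs. Restoring a
deleted edge with a weight whose parity is supplied by a tight inequality is an
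idea of Laurent~\cite[Proposition~2.3]{laurent}, also used by
Ohsugi~\cite{ohsugi} and in~\cite{GHD}. Theorem~\ref{euler} combines these two
ideas in one induction.
\end{remark}

\section{Open Problems}

The conclusion of Theorem~\ref{euler} fails for $K_5^{\perp}$ itself. In the
notation of Lemma~\ref{ten}, the vector $(x^1,3)$ is even and has no embedding. Yet
$(x^1,2)$ lies in the cone, so for every Eulerian constraint $a$ the even integer
$a\cdot(x^1,3)$ is at most $1$, and hence at most $0$.

\begin{problem}
For which graphs does the conclusion of Theorem~\ref{euler} hold?
\end{problem}

By this example, Eulerian constraints alone cannot settle the following question
from~\cite{GHD}.

\begin{problem}
Which graphs with a $K_5^{\perp}$-minor and no $(K_6\setminus e)$-minor belong to
$\h$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CJNR}
M.~Chimani, M.~Juhnke-Kubitzke, A.~Nover, and T.~R\"omer.
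\newblock Cut polytopes of minor-free graphs.
\newblock arXiv:1903.01817, 2019.

\bibitem{deza1}
M.~Deza.
\newblock On the Hamming geometry of unitary cubes.
\newblock {\em Dokl. Akad. Nauk SSSR}, 134, 1960. In Russian.

\bibitem{deza2}
M.~Deza.
\newblock Small pentagonal spaces.
\newblock {\em Rend. Sem. Mat. Brescia}, 7:269--282, 1982.

\bibitem{book}
M.~Deza and M.~Laurent.
\newblock {\em Geometry of Cuts and Metrics}.
\newblock Springer, Berlin, 1997.

\bibitem{DL}
G.~Ding and C.~Liu.
\newblock Excluding a small minor.
\newblock {\em Discrete Appl. Math.}, 161(3):355--368, 2013.

\bibitem{FG}
X.~Fu and L.~A. Goddyn.
\newblock Matroids with the circuit cover property.
\newblock {\em European J. Combin.}, 20(1):61--73, 1999.

\bibitem{tdi}
F.~R. Giles and W.~R. Pulleyblank.
\newblock Total dual integrality and integer polyhedra.
\newblock {\em Linear Algebra Appl.}, 25:191--196, 1979.

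\bibitem{GHD}
L.~Goddyn, T.~Huynh, and T.~Deshpande.
\newblock On Hilbert bases of cuts.
\newblock {\em Discrete Math.}, 339(2):721--728, 2016.
\newblock Statement numbers refer to arXiv:1409.5451.

\bibitem{laurent}
M.~Laurent.
\newblock Hilbert bases of cuts.
\newblock {\em Discrete Math.}, 150(1-3):257--279, 1996.

\bibitem{ohsugi}
H.~Ohsugi.
\newblock Normality of cut polytopes of graphs is a minor closed property.
\newblock {\em Discrete Math.}, 310(6-7):1160--1166, 2010.

\bibitem{seymour}
P.~D. Seymour.
\newblock Matroids and multicommodity flows.
\newblock {\em European J. Combin.}, 2(3):257--290, 1981.

\end{thebibliography}

\end{document}
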